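\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\nr}{\Vert}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of stability for the Soap Bubble Theorem]{A short proof of the stability for \\ Alexandrov's Soap Bubble Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By Alexandrov's Soap Bubble Theorem, spheres are the only closed connected embedded hypersurfaces of $\RR^N$ with constant mean curvature. Magnanini and Poggesi proved a quantitative version: a hypersurface $\Ga$ with mean curvature $H$ lies between two concentric spheres whose radii satisfy
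$$
\rho_e-\rho_i\le C\,\nr (H_0-H)^+\nr_{L^1(\Ga)}^{\tau_N},
$$
for a reference constant $H_0$, with $\tau_2=\tau_3=1/2$ and $\tau_N=1/(N+2)$ for $N\ge4$.
\par
We give a short proof that needs no Poincar\'e, Sobolev or interpolation inequality. After Reilly's identity, it uses Taylor's formula in one inscribed ball and the connectedness of $\Ga$. No smallness assumption is required, and $C$ is an explicit function of the dimension, the diameter and the radii of the touching balls.
\end{abstract}

\maketitle

\raggedbottom

\section{Introduction}

Let $\Om\subset\RR^N$, $N\ge2$, be a bounded domain with connected boundary $\Ga$ of class $C^{2,\al}$. The {\it Soap Bubble Theorem} of A.~D.~Alexandrov \cite{Al} says that $\Om$ is a ball if the mean curvature $H$ of $\Ga$ is constant. R.~C.~Reilly \cite{Re1,Re2} derived it from an integral identity for the {\it torsion function}, that is the solution of
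\begin{equation}
\label{torsion}
\De u=N \ \mbox{ in } \ \Om, \qquad u=0 \ \mbox{ on } \ \Ga.
\end{equation}

R.~Magnanini and G.~Poggesi made Reilly's argument quantitative. Set
\begin{equation}
\label{def-delta}
H_0=\frac{|\Ga|}{N|\Om|}, \qquad \de=\int_\Ga (H_0-H)^+\,dS_x,
\end{equation}
and, for $z\in\Om$,
\begin{equation}
\label{def-rho}
\rho_i=\min_{x\in\Ga}|x-z|, \qquad \rho_e=\max_{x\in\Ga}|x-z|.
\end{equation}
Their main result \cite[Theorem 4.1]{MP1}, in its stronger one-sided form, provides a point $z$ for which
\begin{equation}
\label{the-estimate}
\rho_e-\rho_i\le C\,\de^{\tau_N}, \qquad
\tau_N=\begin{cases} 1/2 & \mbox{ if } N=2,3,\\ 1/(N+2) & \mbox{ if } N\ge4,\end{cases}
\end{equation}
with $\de$ assumed small if $N\ge4$. Their constants depend on $N$, the volume $|\Om|$, the diameter $d_\Om$, the radii $r_i$ and $r_e$ of the interior and exterior sphere conditions, a Poincar\'e constant and, for $N=2,3$, a Sobolev constant of $\Om$. The purpose of this note is to give a simpler proof of \eqref{the-estimate}.

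Reilly's identity and a bound for $u_\nu$ quickly show that $\nr\na^2u-I\nr_{2,\Om}^2$ is at most a multiple of $\de$. The main work is to pass from this integral to $\rho_e-\rho_i$. In \cite{MP1} this is done by estimating the oscillation of the harmonic function $|x-z|^2/2-u$ over the whole of $\Om$. A Poincar\'e inequality for harmonic functions is applied twice, followed by the Sobolev embedding if $N\le3$ and by an oscillation lemma if $N\ge4$. The later papers \cite{MP2,MP3,MP4} keep this scheme. The last two improve the exponent for $N\ge4$ and obtain constants depending only on $N$, $d_\Om$, $r_i$, $r_e$, by means of Sobolev--Poincar\'e inequalities in John domains and of interpolation. Optimal rates for $L^r$ deviations, in a range of exponents $r>1$, are reached in \cite{GP1} by a further reduction to nearly spherical sets. A different route, taken in \cite{Sc}, relies on a stability theorem for almost umbilical hypersurfaces. We refer to \cite{CV} for uniform deviations and to the introduction of \cite{GP2} for a recent survey.

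Our observation is that {\it the Hessian of $u$ is needed in one ball only}. Let $z$ be a global minimum point of $u$. Taylor's formula along the radii of $B_{\rho_i}(z)$ shows that $u$ is almost constant on a slightly smaller concentric sphere $S$. As $S$ almost touches $\Ga$, the function $u$ is almost zero on all of $S$. On the other hand, $-u>r_i\si/2$ on the surface obtained by moving $\Ga$ inwards by a distance $\si<r_i$. For a suitable small $\si$, this connected surface cannot cross $S$, and so it is trapped inside $S$. Hence $\rho_e-\rho_i\le\si$. The argument is the same in all dimensions.

Several ingredients are borrowed. The integral inequality and the use of touching balls come from \cite{MP1,MP2}. The closest precedent is \cite[Lemma 3.7]{MP1}, where, for {\it convex} domains, the mean value property for the Hessian is combined with Taylor's formula on segments issuing from $z$. Convexity serves there to approach the farthest point of $\Ga$ along a segment (see \cite[Remark 3.8]{MP1}), and the resulting exponent is $1/(N+2)$ in every dimension. Interior comparison of $u$ with paraboloids also underlies the results on closeness to unions of balls in \cite{BNST,CM,Po}, which allow bubbling and have smaller exponents, and it is well known that a sphere condition prevents bubbling. What we add is the trapping argument, which reaches the farthest point of $\Ga$ with no loss in the exponent. We also integrate the bound for the Hessian along each radius instead of taking its maximum, and this gives the exponent $1/2$ for $N=2,3$.

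Section \ref{sec:reilly} proves the known facts on $u$ that we need. Section \ref{sec:ball} contains the argument just described, and \eqref{the-estimate} is deduced in Section \ref{sec:stability}. Besides calculus, we use only the maximum principle, the mean value property, and the fact that \eqref{torsion} has a solution in $C^{2,\al}(\ol\Om)\cap C^\infty(\Om)$ (see \cite[Theorems 6.14 and 6.17]{GT}).

\section{The torsion function and Reilly's identity}
\label{sec:reilly}

Throughout, $\Om$, $\Ga$ and $u$ are as in the Introduction, $\nu$ is the outward unit normal, and $H=\dv_\Ga\nu/(N-1)$. For every $x\in\Ga$, the open ball of radius $r_i$ centered at $x-r_i\nu(x)$ lies in $\Om$, and that of radius $r_e$ centered at $x+r_e\nu(x)$ lies outside $\ol\Om$. We write $|B|$ for the volume of the unit ball, $I$ for the identity matrix, and $|A|^2=\sum_{j,k}A_{jk}^2$ for a matrix $A$. We set
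\begin{equation}
\label{def-M}
M=\frac{N\,(d_\Om+r_e)^2}{2\,r_e},
\end{equation}
so that $M\ge d_\Om\ge r_i$. By the maximum principle, $u<0$ in $\Om$.

The first lemma is a variant of \cite[Theorem 3.10]{MP1} and \cite[Lemma 3.1]{MP2}.

\begin{lem}[Two barriers]
\label{lem:barriers}
For every $x\in\Ga$,
\begin{align}
\label{lower}
-u(x-\si\nu(x))&\ge r_i\,\si-\si^2/2 &&\mbox{for } \ 0\le\si\le r_i,\\
\label{upper}
-u(y)&\le M\,|y-x| &&\mbox{for } \ y\in\ol\Om.
\end{align}
In particular, $0\le u_\nu\le M$ on $\Ga$.
\end{lem}

\begin{proof}
Put the origin at the center of the interior ball at $x$. The function $u(y)-(|y|^2-r_i^2)/2$ is harmonic in that ball and non-positive on its boundary, hence also inside. This gives \eqref{lower}.

Now put the origin at the center of the exterior ball at $x$, so that $r_e\le|y|\le d_\Om+r_e$ on $\ol\Om$, and let
$$
w(y)=\frac{(d_\Om+r_e)^2}{2}\left(1-\frac{r_e^N}{|y|^N}\right)-\frac{|y|^2}{2}\left(1-\frac{r_e^2}{|y|^2}\right).
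$$
Comparing the two products factor by factor, we see that $w\ge0$ on $\ol\Om$. Also, $\De w\le-N$, because $\De|y|^{-N}=2N|y|^{-N-2}>0$. Thus $u+w$ is superharmonic in $\Om$ and non-negative on $\Ga$. Since $1-t^N\le N(1-t)$ for $0\le t\le1$, we get
\[
-u(y)\le w(y)\le M\,r_e\left(1-\frac{r_e}{|y|}\right)\le M\,(|y|-r_e)\le M\,|y-x|. \qedhere
\]
\end{proof}

The second lemma is Reilly's computation, arranged as in \cite[Section 2]{MP1}.

\begin{lem}[The integral inequality]
\label{lem:reilly}
With $\de$ as in \eqref{def-delta}, we have
$$
\int_\Om|\na^2u-I|^2\,dx\le (N-1)\,M^2\,\de.
$$
\end{lem}

\begin{proof}
Since $\De u=N$, the field $X=(\na^2u-I)\,\na u$ satisfies
$$
\dv X=|\na^2u|^2-N=|\na^2u-I|^2 \ \mbox{ in } \ \Om.
$$
On $\Ga$ we have $\na u=u_\nu\,\nu$, and taking the tangential divergence gives $N-u_{\nu\nu}=(N-1)Hu_\nu$. Both $X$ and $\dv X$ are continuous up to $\Ga$, so the divergence theorem applies:
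\begin{equation}
\label{reilly}
\int_\Om|\na^2u-I|^2\,dx=\int_\Ga(u_{\nu\nu}-1)\,u_\nu\,dS_x=(N-1)\int_\Ga(u_\nu-H\,u_\nu^2)\,dS_x.
\end{equation}
As $\int_\Ga u_\nu\,dS_x=N|\Om|$, the Cauchy--Schwarz inequality yields
$$
\int_\Ga u_\nu\,dS_x=\frac1{N|\Om|}\left(\int_\Ga u_\nu\,dS_x\right)^2\le H_0\int_\Ga u_\nu^2\,dS_x.
$$
Hence the last integral in \eqref{reilly} is at most $\int_\Ga(H_0-H)\,u_\nu^2\,dS_x\le M^2\de$.
\end{proof}

\section{Some estimates in an inscribed ball}
\label{sec:ball}

From now on, $z\in\Om$ is a global minimum point of $u$, the radii $\rho_i,\rho_e\le d_\Om$ are given by \eqref{def-rho}, and $x_i$ is a point of $\Ga$ nearest to $z$. The ball $B_{\rho_i}(z)\subset\Om$ touches $\Ga$ at $x_i$, so that
\begin{equation}
\label{nearest}
x_i=z+\rho_i\,\nu(x_i).
\end{equation}
For $0<s<d_\Om$, we define
$$
m(s)=M\,s+2E\int_s^{d_\Om}t^{1-N/2}\,dt, \quad\mbox{ where }\quad E^2=\frac1{|B|}\int_\Om|\na^2u-I|^2\,dx.
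$$

\begin{lem}[The torsion function on an inner sphere]
\label{lem:sphere}
If $0<s<\rho_i$, then $-u\le m(s)$ on the sphere $S=\pa B_{\rho_i-s}(z)$.
\end{lem}

\begin{proof}
The function $h(y)=u(y)-u(z)-|y-z|^2/2$ is harmonic and vanishes at $z$ together with its gradient. If $|y-z|=\rho_i-t$ with $0<t\le\rho_i$, then $B_t(y)\subset\Om$. The mean value property for $\na^2h=\na^2u-I$ and the Cauchy--Schwarz inequality give
$$
|\na^2h(y)|\le\frac1{|B|\,t^N}\int_{B_t(y)}|\na^2h|\,dx\le E\,t^{-N/2}.
$$
By Taylor's formula with integral remainder along each radius,
$$
|h|\le E\int_s^{\rho_i}(t-s)\,t^{-N/2}\,dt\le E\int_s^{d_\Om}t^{1-N/2}\,dt \ \mbox{ on } \ S.
$$
Since $u-h$ is constant on $S$, any two values of $u$ on $S$ differ by at most twice the right-hand side. At the point $x_i-s\,\nu(x_i)\in S$ we have $-u\le Ms$ by \eqref{upper}, and the lemma follows.
\end{proof}

\begin{thm}[Trapping a parallel surface]
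\label{thm:trapping}
For every $0<s<d_\Om$,
\begin{equation}
\label{trapping}
\rho_e-\rho_i\le\frac{4\,M\,d_\Om}{r_i^3}\;m(s).
\end{equation}
\end{thm}

\begin{proof}
Set $\si=2\,m(s)/r_i$ and $r_0=r_i^2/(2M)$, so that the right-hand side of \eqref{trapping} is $d_\Om\,\si/r_0$. If $\si\ge r_0$ there is nothing to prove, so let $\si<r_0$.

By \eqref{lower}, $-u$ is at least $r_i^2/2$ at the center of an interior touching ball. The choice of $z$ and \eqref{upper} then give $r_i^2/2\le-u(z)\le M\rho_i$. Recalling that $M\ge r_i$, we obtain
$$
s<\si<r_0\le\min\{r_i,\rho_i\}.
$$

The set $\Ga_\si=\{x-\si\nu(x):x\in\Ga\}$ is connected, being a continuous image of $\Ga$. By \eqref{lower},
$$
-u>r_i\,\si/2=m(s) \ \mbox{ on } \ \Ga_\si,
$$
so $\Ga_\si$ does not meet the sphere $S$ of Lemma \ref{lem:sphere}. By \eqref{nearest}, its point $x_i-\si\nu(x_i)$ has distance $\rho_i-\si<\rho_i-s$ from $z$. Therefore all of $\Ga_\si$ lies inside $S$. Every point of $\Ga$ is within distance $\si$ of $\Ga_\si$, and hence $\rho_e-\rho_i\le\si\le d_\Om\,\si/r_0$.
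\end{proof}

\begin{rem}
Lower bounds for the distance of $z$ from $\Ga$, such as the bound $\rho_i\ge r_0$ used above, are known; sharper ones are proved in \cite{MP5}.
\end{rem}

\section{Stability for the Soap Bubble Theorem \\ and related problems}
\label{sec:stability}

It only remains to choose $s$. We set
$$
k_N=\sqrt{\frac{N-1}{|B|}}, \qquad K=\frac{4M^2d_\Om}{r_i^3}=\frac{N^2\,d_\Om\,(d_\Om+r_e)^4}{r_i^3\,r_e^2}, \qquad C_0=(1+4k_N)\,K,
$$
and note that $C_0\ge1$.

\begin{thm}[Stability for the Soap Bubble Theorem]
\label{thm:main}
Let $\Om\subset\RR^N$, $N\ge2$, be a bounded domain whose boundary $\Ga$ is connected and of class $C^{2,\al}$, $0<\al<1$. Let $\de$ be given by \eqref{def-delta}, and let $z\in\Om$ be a global minimum point of the torsion function. Then
\begin{equation}
\label{main}
\rho_e-\rho_i\le C_0
\begin{cases}
d_\Om^{\,2-N/2}\,\de^{1/2} & \mbox{ if } N=2,3,\\[2pt]
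\de^{1/2}\,\bigl[1+\log^+(d_\Om/\de^{1/2})\bigr] & \mbox{ if } N=4,\\[2pt]
\de^{1/(N-2)} & \mbox{ if } N\ge5,
\end{cases}
\end{equation}
where the right-hand side is read as $0$ if $\de=0$.

In particular, \eqref{the-estimate} holds for every value of $\de$, with
$$
C=C_0\,d_\Om^{\,2-N/2} \ \mbox{ if } \ N=2,3, \qquad C=2\,C_0\,d_\Om^{\,4/(N+2)} \ \mbox{ if } \ N\ge4,
$$
and it remains true if $\de$ is replaced by the larger number $\nr H_0-H\nr_{L^1(\Ga)}$.
\end{thm}

\begin{proof}
Lemma \ref{lem:reilly} says that $E\le k_NM\de^{1/2}$. Hence, by Theorem \ref{thm:trapping},
\begin{equation}
\label{all-s}
\rho_e-\rho_i\le K\left(s+2k_N\,\de^{1/2}\int_s^{d_\Om}t^{1-N/2}\,dt\right) \quad\mbox{ for } \ 0<s<d_\Om.
\end{equation}
If $\de=0$, we let $s\to0$. We do the same if $N=2,3$, when the integral is at most $2\,d_\Om^{\,2-N/2}$.

Let $N\ge4$ and $\de>0$. If $\de\ge d_\Om^{N-2}$, both \eqref{main} and \eqref{the-estimate} follow from $\rho_e\le d_\Om$. Otherwise we take $s=\de^{1/(N-2)}<d_\Om$. The integral in \eqref{all-s} equals $\log(d_\Om/s)$ if $N=4$, and is at most $2\,s^{2-N/2}=2\,s\,\de^{-1/2}$ if $N\ge5$. This proves \eqref{main}. Finally, \eqref{the-estimate} follows from
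\[
s\le s\left(1+\log\frac{d_\Om}{s}\right)\le2\,d_\Om\left(\frac{s}{d_\Om}\right)^{1/2}
\]
and $s/d_\Om=\eta^{1/(N-2)}$, where $\eta=\de/d_\Om^{N-2}<1$. Indeed, the right-hand side of \eqref{main} is at most $2\,C_0\,d_\Om\,\eta^{1/4}$ if $N=4$ and equals $C_0\,d_\Om\,\eta^{1/(N-2)}$ if $N\ge5$. In both cases it is at most $2\,C_0\,d_\Om\,\eta^{1/(N+2)}=C\,\de^{1/(N+2)}$.
\end{proof}

\begin{rem}
(i) The constant $C$ is not the one displayed in \cite{MP1}: it involves only four of the parameters listed there, namely $N$, $d_\Om$, $r_i$ and $r_e$. One may always decrease $r_e$ so that $r_e\le d_\Om$, and then $K\le16N^2(d_\Om/r_i)^3(d_\Om/r_e)^2$.

(ii) For $N\ge4$ the rates in \eqref{main} are better than those in \eqref{the-estimate}, but they are not new. They follow from \cite{MP3,MP4}, and \cite{MP4} goes further for $N\ge5$.
\end{rem}

\begin{rem}
The same proof covers the stability for the Heintze--Karcher inequality and for the overdetermined condition $u_\nu=1/H$, both treated in \cite[Section 4]{MP1}. If $H>0$ on $\Ga$, then $u_\nu-Hu_\nu^2\le1/H-u_\nu$, the difference being $(1-Hu_\nu)^2/H$. As in \cite{MP1}, identity \eqref{reilly} gives
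$$
\frac1{N-1}\int_\Om|\na^2u-I|^2\,dx\le\int_\Ga\frac{dS_x}{H}-N|\Om|\le\nr u_\nu-1/H\nr_{L^1(\Ga)}.
$$
The number $\de$ entered our proof only through Lemma \ref{lem:reilly}. Thus \eqref{main} and \eqref{the-estimate} also hold with $\de$ replaced by either of the last two quantities divided by $M^2$.
\end{rem}

\end{document}
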